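\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\let\epsilon\varepsilon
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Sums and Triple Products Beyond the Exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that every finite $A\subset\mathbb{C}$ satisfies
\[
\max\{|A+A|,|AAA|\}\gg |A|^{\frac32+c}.
\]
In particular, the exponent in the three-fold sum-product problem is larger than $\frac32$, the limit of arguments that use only convexity. The main new tool shows that a multiplicative relation between nearly pairwise independent elements of a set forces its sumset to be nearly quadratic.
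\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\mathbb{C}$, write $kA$ for the set of sums of $k$ elements of $A$, and $A^{(k)}$ for the set of products of $k$ elements. Thus $2A=A+A$, $A^{(2)}=AA$ and $A^{(3)}=AAA$. The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how small $kA$ and $A^{(k)}$ can be at the same time. They conjectured that one of the two has at least $|A|^{k-o(1)}$ elements. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} recently disproved this for real sets, so the problem over $\mathbb{R}$ and $\mathbb{C}$ is now to find the true exponents.

For $k=2$ and real $A$, Solymosi \cite{So} obtained the exponent $\frac43$. Refinements in \cite{KS,Sh,RS,Bl} led to Cushman's exponent $\frac43+\frac{10}{4407}$ \cite{Cu}, and then to $\frac43+\frac1{303}$ in the work of Zhang, Wang and Zeng \cite{ZWZ}.

For $k\ge3$ the natural threshold is $\frac32$. Cushman, Demeter and Wu \cite{CDW} proved a near optimal bound for the three-fold energy of points on a strictly convex curve. Applied to the logarithm, it gives
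\[
|A+A+A|\,|AAA|\gg_\epsilon |A|^{3-\epsilon}
\]
for real $A$. Jarn\'ik's curve shows that convexity alone cannot give more, for any fixed number of summands. Roche-Newton \cite{RN} passed the threshold for $k=16$; see also \cite{KRN}. The exponent tends to infinity with $k$, by \cite{BC} for integers and by \cite{Mu,GGMT} in general. To our knowledge, no exponent above $\frac32$ was known for $k=3$, even for integers.

We pass the threshold with three factors and only two summands.

\begin{theorem}\label{thm-max}
There is an absolute constant $c>0$ such that every finite $A\subset\mathbb{C}$ satisfies
\[
\max\{|A+A|,|AAA|\}\gg|A|^{\frac32+c}.
\]
\end{theorem}

This follows from an inequality that applies to every size of the sumset.

\begin{theorem}\label{thm-mixed}
There is an absolute constant $\kappa>0$ such that, for all $\epsilon>0$ and all finite $A\subset\mathbb{C}$,
\[
|A+A|^{1+\kappa}\,|AAA|\gg_\epsilon|A|^{3+2\kappa-\epsilon}.
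\]
\end{theorem}

Equivalently, $|AAA|\le M|A|$ implies $|A+A|\gg_\epsilon|A|^{2-\epsilon}M^{-1/(1+\kappa)}$, so the loss is sublinear in $M$. Geometric progressions show that $3+2\kappa$ cannot be increased. The constants $c$ and $\kappa$ that our proof gives are very small, and we have not computed them. The third factor is essential to the argument: we do not reach the exponent $\frac32$ for $\max\{|A+A|,|AA|\}$.

\subsection*{Outline of Proofs}

The proof rests on two lemmas about algebraic numbers. The first is responsible for the gain over $\frac32$. We write $\HH$ for Shannon entropy.

\begin{lemma}\label{lem:relation}
There is an absolute constant $C$ with the following property. Let $U$ be a finite set of nonzero algebraic numbers with $U\cap(-U)=\emptyset$. Let $u_1,\dots,u_6$ be random elements of $U$ with $u_1u_2u_3=u_4u_5u_6$ and
\[
\HH(u_k,u_l)\ge2\log|U|-\Delta\qquad(k\ne l).
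\]
Then $|U+U|\ge|U|^2e^{-C(\Delta+1)}$.
\end{lemma}

The relation forces the absolute values of the $u_l$ to be correlated at every place. We can therefore locate $u_1$ accurately, in the metric given by the Weil height, by observing boundedly many independent samples of the other variables. Each sample carries at most $\Delta$ units of information. This produces large subsets of $U$ of small diameter. The gap principle for unit equations, as used for example in \cite{BS}, shows that these subsets have many distinct sums.

To state the second lemma, let $U$ and $B$ be finite sets of algebraic numbers with $|U|\ge2$, $B\neq\emptyset$ and $0\notin B$. The \emph{fibre} of a triple $(z,x,b)\in U^2\times B$ with $x\ne z$ is
\[
\{(x',b')\in U\times B:(x'-z)b'=(x-z)b\}.
\]
Let $k(U,B)$ be the mean, over all such triples, of the logarithm of the size of the fibre.

\begin{lemma}\label{lem:pinned}
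For every $s\in(0,1)$ there is $C(s)$ such that, for all such $U$ and $B$,
\[
k(U,B)\le s\log(|U||B|)+C(s).
\]
\end{lemma}

Lemma \ref{lem:pinned} is modelled on OpenAI's weak pinned distance theorem \cite{OA}. We take three ideas from that paper: pass to an extremal configuration, use the product formula to show that small balls contribute little, and deduce that large fibres are equidistributed at all places. Here $B$ is arbitrary and contains no pins, so we give a complete proof, with a different final contradiction.

As in \cite{CDW}, we connect these lemmas to the problem through a sixth moment,
\[
T_3(U)=\#\{(x_1,x_2,x_3,y_1,y_2,y_3)\in U^6:x_1x_2x_3=y_1y_2y_3\}.
\]
We first split most of $A$ into classes $U$ that multiply a single auxiliary distribution $B$ almost into itself. For such a class, Lemma \ref{lem:pinned} and the symmetries of the equation give
\[
T_3(U)\le|U|^3|A+A|\,|A|^{o(1)},
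\]
which corresponds to the exponent $\frac32$. The same argument shows that, if this bound is nearly attained, then the six variables are nearly pairwise independent. Lemma \ref{lem:relation} rules this out.

\subsection*{Notation and Basic Results}

Logarithms are natural. We write $X\ll Y$ for $X=O(Y)$, with dependence on parameters shown by subscripts or stated in the text.

We write $\II$ for mutual information and use the standard entropy inequalities freely. In particular, for independent finitely valued $X,Y,Z$ in an abelian group, $\HH(XY)-\HH(Y)=\II(X;XY)$, and
\begin{align}
\HH(XYZ)-\HH(YZ)&\le\HH(XY)-\HH(Y),\label{eq:KV}\\
\HH(X/Z)+\HH(Y)&\le\HH(XY)+\HH(ZY).\label{eq:Ruzsa}
\end{align}
These are the Kaimanovich--Vershik and Ruzsa inequalities; see \cite{GGMT}.

All algebraic numbers under discussion lie in one number field $K$, and no constant depends on $K$. For each place $v$, let $|\cdot|_v$ extend the usual absolute value on $\mathbb{Q}$, and put $w_v=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]$. The archimedean weights sum to $1$. The product formula states that $\sum_vw_v\log|a|_v=0$ for $a\ne0$. The height of $a\neq0$ is
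\[
h(a)=\sum_vw_v\log^+|a|_v=\tfrac12\sum_vw_v\bigl|\log|a|_v\bigr|.
\]
The function $h(a/b)$ is a pseudometric on $K^\times$, and $h(a-1)\le h(a)+\log2$. We put $h(0)=0$. We use three published results.

\begin{enumerate}
\item[(Z)] (Zagier \cite{Za}.) If $\alpha$ is algebraic and $\alpha\notin\{0,1,e^{\pm i\pi/3}\}$, then $h(\alpha)+h(1-\alpha)\ge\frac12\log\frac{1+\sqrt5}2$.
\item[(SW)] (Schlickewei--Wirsing \cite{SW}.) There are absolute constants $\rho_0,C_0>0$ such that, for nonzero algebraic $a,b$, the equation $ax+by=1$ has at most $C_0$ solutions in nonzero algebraic numbers with $h(x),h(y)\le\rho_0$.
\item[(LE)] (Li--El Gamal \cite{LE}.) For finitely valued $X,Y$, there is a random function $\chi$, independent of $X$, such that $(X,\chi(X))$ has the law of $(X,Y)$ and
\[
\HH(\chi(X)\mid\chi)\le\II(X;Y)+O\bigl(\log(2+\II(X;Y))\bigr).
\]
\end{enumerate}

For a finitely valued real random variable $\xi$, put $\Gamma(\xi)=\EE|\xi-\xi'|$, where $\xi'$ is an independent copy. Define $\Gamma(\xi\mid Y)$ in the same way, with $\xi'$ a conditionally independent copy given $Y$. Then
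\[
\Gamma(\xi\mid Y)=2\int_{\mathbb{R}}\EE\bigl[\PP(\xi>t\mid Y)\,\PP(\xi\le t\mid Y)\bigr]\,dt.
\]
By concavity, further conditioning can only decrease this quantity. If $a$ is a median of $\xi$, then $\EE|\xi-a|\le\Gamma(\xi)$.

The following lemma says that $\xi$ cannot be nearly independent of both $\beta$ and $\xi+\beta$, unless $\beta$ is much more spread out than $\xi$.

\begin{lemma}\label{lem:contract}
Let $\xi,\beta$ be finitely valued real random variables, and put $E=2\Gamma(\xi)-\Gamma(\xi\mid\beta)-\Gamma(\xi\mid\xi+\beta)$. Then
\[
\Gamma(\xi)^4\ll E\,(\Gamma(\xi)+\Gamma(\beta))^3.
\]
\end{lemma}

\begin{proof}
Put $L=\Gamma(\xi)+\Gamma(\beta)$, which we may assume is positive, and translate $\beta$ to have median $0$. For real $\theta$ let $\phi=\EE e^{i\theta\xi}$, $a=e^{i\theta\xi}-\phi$ and $g=e^{i\theta\beta}$. Put
\[
\alpha=\EE|a|^2,\qquad b=\EE|g-1|^2,\qquad e=\EE|\EE[a\mid\beta]|^2+\EE|\EE[a\mid\xi+\beta]|^2.
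\]
Since $\pi|y|=\int(1-\cos\theta y)\theta^{-2}d\theta$, the integrals of $\alpha,b,e$ against $\theta^{-2}d\theta/\pi$ are $\Gamma(\xi)$, $2\EE|\beta|$ and $E$.

We have $ag=(e^{i\theta(\xi+\beta)}-\phi)-\phi(g-1)$. Multiplying by $\bar a$ and applying Cauchy--Schwarz gives $|\EE[|a|^2g]|\le\sqrt e(\sqrt\alpha+2\sqrt b)$. Also $|a|^2-\alpha=-2\operatorname{Re}(\bar\phi a)$, so $|\EE[|a|^2g]-\alpha\EE g|\le2\sqrt{eb}$. For $|\theta|\le1/(2L)$ we have $|\EE g|\ge\frac12$, and hence $\alpha\ll\sqrt{e(\alpha+b)}$. Therefore
\[
\sqrt{EL}\gg\int_{|\theta|\le1/(2L)}\frac{\alpha\,d\theta}{\theta^2}\gg\EE\frac{|\xi-\xi'|^2}{|\xi-\xi'|+L}\ge\frac{\Gamma(\xi)^2}{2L}.\qedhere
\]
\end{proof}

\subsection*{Organization of Paper}

Section \ref{sec:key} contains the proofs of Lemmas \ref{lem:relation} and \ref{lem:pinned}. Section \ref{sec:energy} turns them into a bound for $T_3$. The two theorems are deduced in Section \ref{sec:final}.

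\section{Proof of Key Lemmas}\label{sec:key}

\subsection{Proof of Lemma \ref{lem:relation}}

Put $N=|U|$ and $\theta=\min(\frac1{20},\frac{\rho_0}{10})$. All constants in this proof are absolute.

\smallskip\noindent\emph{Step 1: choosing a scale.}
Let $p_{kl}$ be the probability mass function of $(u_k,u_l)$. The hypothesis gives $\EE\log^+(N^2p_{kl}(u_k,u_l))\le\Delta+1$. By Markov's inequality, after conditioning on an event of probability at least $\frac12$ we may assume that
\[
p_{kl}\le D/N^2\quad\text{for all }k\neq l,\qquad D=2e^{30(\Delta+1)}.
\]

Let $u'=(u_1',\dots,u_6')$ be an independent copy of $u=(u_1,\dots,u_6)$. Put $r_l=h(u_l/u_l')$ and $r=\max_lr_l$. By the relation, the second largest $r_l$ is at least $r/5$.

For $j\ge1$ put $R_j=10\cdot2^j$ and $P_j=\PP(R_j/2<r\le R_j)$. Let $q_j$ be the probability that $h(x/y)\in(R_j/10,R_j]$, for independent uniform $x,y\in U$. Then $P_j\le15D^2q_j^2$ and $\sum_jq_j\le4$, so $\sum_j\sqrt{P_j}\le16D$. Hence either $\PP(r\le10)\ge\frac12$, or $P_j\ge(32D)^{-2}$ for some $j$.

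After relabelling, we obtain a number $R$ and an event of probability $\gg D^{-2}$, symmetric in $u$ and $u'$, on which $r\le R$ and
\begin{equation}\label{eq:cases}
\text{either}\quad R=10,\qquad\text{or}\quad R\ge20\ \text{ and }\ r_1>R/2.
\end{equation}
Condition on this event from now on. The density of the new law with respect to the old one is $O(D^2)$, so
\begin{equation}\label{eq:pairent}
\HH(u_1,u_l\mid u')\ge2\log N-O(\Delta+1)\qquad(2\le l\le6).
\end{equation}

\smallskip\noindent\emph{Step 2: locating $u_1$.}
Let $k$ and $m$ be large integers, and write $\omega=(u',u_1)$. Given $\omega$, draw $m$ samples from the conditional law of each of $u_2,\dots,u_6$, all $5m$ samples being conditionally independent. Let $W$ consist of $u'$ and these samples. By \eqref{eq:pairent},
\begin{equation}\label{eq:cost}
\HH(u_1\mid W)\ge\HH(u_1\mid u')-m\sum_{l=2}^6\II(u_1;u_l\mid u')\ge\log N-O(m(\Delta+1)).
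\end{equation}
Let $\tilde u_1$ be a conditionally independent copy of $u_1$ given $W$, and put $\tilde\omega=(u',\tilde u_1)$. We claim that
\begin{equation}\label{eq:locate}
\EE\,h(u_1/\tilde u_1)\ll R\Bigl(\frac1k+\sqrt{\frac{2^k}m}\Bigr).
\end{equation}

Fix a place $v$. Put $\xi_l=\log|u_l/u_l'|_v$ and $\tilde\xi_1=\log|\tilde u_1/u_1'|_v$, so that $\xi_1=\sum_{l\ge2}\pm\xi_l$ with fixed signs. Let $[y]_T$ be the point of $[-T,T]$ nearest to $y$, and define
\[
M_T(\omega)=\sum_{l\ge2}\pm\EE\bigl[[\xi_l]_T\bigm|\omega\bigr].
\]
The samples in $W$ give an unbiased estimator of $M_T(\omega)$. Bounding its variance, we get
\begin{equation}\label{eq:variance}
\EE|M_T(\omega)-M_T(\tilde\omega)|^2\le\frac2m\sum_{l\ge2}\EE\min(\xi_l^2,T^2).
\end{equation}
If $|\xi_1|\le T$, then
\begin{equation}\label{eq:bias}
|\xi_1-M_T(\omega)|\le6T\sum_{l\ge2}\PP(|\xi_l|>T\mid\omega),
\end{equation}
because $\xi_1-\sum_{l\geq2}\pm[\xi_l]_T$ is at most $6T$ in size and vanishes unless some $|\xi_l|>T$. The same bound holds for $\tilde\xi_1$ and $\tilde\omega$.

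Discard the event $\xi_1=\tilde\xi_1=0$, and let $t\in2^{\mathbb{Z}}$ be least with $t\ge\max(|\xi_1|,|\tilde\xi_1|)$. We bound $|\xi_1-\tilde\xi_1|$ by passing through $M_{Lt}(\omega)$ and $M_{Lt}(\tilde\omega)$, and average over $L\in\{1,2,\dots,2^{k-1}\}$.

Since $\sum_LLt\,\one(|y|>Lt)\le2|y|$, the two errors \eqref{eq:bias} contribute $O(k^{-1}\sum_l\EE|\xi_l|)$. For the middle term we use $\sum_{\tau\in2^{\mathbb{Z}}}\min(y^2,L^2\tau^2)/\tau\ll L|y|$. Splitting according to the value $\tau$ of $t$, and applying \eqref{eq:variance} and Cauchy--Schwarz, gives
\[
\EE|M_{Lt}(\omega)-M_{Lt}(\tilde\omega)|\ll(\EE t)^{1/2}\Bigl(\frac Lm\sum_{l\ge2}\EE|\xi_l|\Bigr)^{1/2}\ll\sqrt{\frac Lm}\sum_{l=1}^6\EE|\xi_l|.
\]
Summing over $v$ with weights $w_v$, and using $\sum_vw_v|\xi_l|=2r_l\le2R$, proves \eqref{eq:locate}. We fix $k$ and then $m$ so that $\EE\,h(u_1/\tilde u_1)\le\theta R/16$.

\smallskip\noindent\emph{Step 3: large sets of small diameter.}
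Put $\Lambda=Ne^{-C_1(\Delta+1)}$, where $C_1$ is a large constant. For $x\in U$ let
\[
U(x)=\{y\in U:h(y/x)\le\theta R\},
\]
and call $x$ \emph{light} if $|U(x)|<\Lambda$. Call $x$ \emph{central} for $W$ if $\PP(h(\tilde u_1/x)\le\theta R/2\mid W)>\frac12$. By Markov's inequality, $u_1$ is central with probability at least $\frac34$.

Any two central points $x,y$ satisfy $h(x/y)\le\theta R$. So for each value of $W$ there are fewer than $\Lambda$ points that are both light and central. If $p$ is the probability that $u_1$ is such a point, then
\[
\HH(u_1\mid W)\le\log2+\log N-p\,C_1(\Delta+1).
\]
By \eqref{eq:cost}, $p\le\frac15$ when $C_1$ is large. Thus $u_1$ is light with probability less than $\frac12$, and by symmetry so is $u_1'$. Fix an outcome in which neither is light.

\smallskip\noindent\emph{Step 4: counting sums.}
If $R=10$, every element of $U(u_1)$ is $u_1$ times a number of height at most $\rho_0$. No sum of two elements of $U$ is zero, so by (SW) each sum has at most $C_0$ representations in $U(u_1)+U(u_1)$. Hence $|U+U|\ge\Lambda^2/C_0$.

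In the other case of \eqref{eq:cases}, suppose that $x+z=x'+z'$ with distinct $x,x'\in U(u_1)$ and $z,z'\in U(u_1')$. Then $x/z=-(z'/z-1)/(x'/x-1)$, so
\[
\frac R2-2\theta R<h(x/z)\le4\theta R+2\log2.
\]
This is impossible for $R\ge20$ and $\theta\le\frac1{20}$. Hence $|U+U|\ge\Lambda^2$, and Lemma \ref{lem:relation} is proved.\qed

\subsection{Proof of Lemma \ref{lem:pinned}}

Implied constants in this proof depend only on $s$. Suppose that $k(U,B)>s\log(|U||B|)+C$, where $C$ is large in terms of $s$. Passing to subsets, we may assume that $(U,B)$ maximizes $k(U',B')-s\log(|U'||B'|)$ among $U'\subset U$ and $B'\subset B$ with $|U'|\geq2$ and $B'\neq\emptyset$. Write $n=|U|$ and $k=k(U,B)$. Fibres have fewer than $n$ elements, so $n>e^C$.

Let $(z,x,b)$ be a uniformly random triple with $x\ne z$. Put $\cF=(z,(x-z)b)$, and let $f$ be the logarithm of the size of the fibre. Given $\cF$, the pair $(x,b)$ is uniform on the fibre. Define
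\[
\xi_v=\log|x-z|_v,\qquad\beta_v=\log|b|_v,\qquad d_z(x,x')=h\Bigl(\frac{x-z}{x'-z}\Bigr).
\]
Let $D_z$ be the mean of $d_z$ over $(U\setminus\{z\})^2$, and let $D$ be the mean of $D_z$ over $U$. Thus $\sum_vw_v\Gamma(\xi_v\mid z)=2D$.

\smallskip\noindent\emph{Step 1: the heights in $B$.}
Let $B'\subset B$ have density $m\in(0,1)$, and put $F=\PP(b\in B'\mid\cF)$. Restricting to $B'$ multiplies the size of a fibre by $F$. Maximality therefore gives
\[
\EE[(f-k)\one_{b\in B'}]+sm\log\frac1m\le\EE\Bigl[F\log\frac1F\Bigr].
\]
Add the same inequality for $B\setminus B'$. The first terms cancel, leaving $s\,h_2(m)\le\EE h_2(F)$, where $h_2$ is the binary entropy function.

Now $h_2(p)$ is comparable to $\psi(p(1-p))$, where $\psi(y)=y\log(e/y)$. On $[0,1]$ the function $\psi$ is concave and increasing, and $\psi(yy')\le\psi(y)\psi(y')$. By Jensen's inequality, it follows that $m(1-m)\ll\EE[F(1-F)]$.

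Take $B'=\{b:\log|b|_v>t\}$ and integrate over $t$. Since $\xi_v+\beta_v$ is constant on fibres,
\[
\Gamma(\beta_v)\ll\Gamma(\beta_v\mid\cF)=\Gamma(\xi_v\mid\cF)\le\Gamma(\xi_v\mid z).
\]
Consequently
\begin{equation}\label{eq:Bheight}
\sum_vw_v\Gamma(\beta_v)\ll D.
\end{equation}

\smallskip\noindent\emph{Step 2: small balls.}
For a set $V$, put $m_V=|V\cap U|/n$ and $F_V=\PP(x\in V\mid\cF)$. Comparing $(U,B)$ with $(V\cap U,B)$ gives
\begin{equation}\label{eq:zoom}
\EE[(f-k)\one_{x,z\in V}]+s\,\PP(x,z\in V)\log\frac1{m_V}\le\EE\Bigl[\one_{z\in V}F_V\log\frac1{F_V}\Bigr].
\end{equation}
This is trivial when $|V\cap U|\le1$, where we read the left side as $0$.

We integrate \eqref{eq:zoom} over all balls. At a finite place, use counting measure on the closed balls of radius $r$. At an archimedean place, embed $K$ in $\mathbb{C}$ and use closed discs of radius $r$, with area measure on the centres divided by $\pi r^2$. In both cases the balls containing $z$ have measure $1$. Those containing both $x$ and $z$ have measure $\Psi_v(|x-z|_v/r)$, where $\Psi_v$ is non-increasing and has compact support.

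At finite places $\Psi_v=\one_{[0,1]}$, and we put $\kappa_v=0$. At archimedean places $\Psi_v(y)\ge1-y$ and $\Psi_v(1)\ge\frac13$, and we put $\kappa_v=\log2$. Now integrate also against $dr/r$, and sum over $v$ with weights $w_v$. We have
\[
\int_0^\infty\bigl(\Psi_v(y/r)-\Psi_v(1/r)\bigr)\frac{dr}r=-\log y
\]
and $\EE(f-k)=0$. So the first term of \eqref{eq:zoom} contributes $-\EE[(f-k)\sum_vw_v\xi_v]$, which vanishes by the product formula.

To bound the right side, fix $v$ and condition on $z$. Let $a$ and $a'$ be medians of $\xi_v$ and $\beta_v$, and put
\[
p(y)=\PP(|\xi_v-a|\ge y)+\PP(|\beta_v-a'|\ge y).
\]
Radii $r\ge e^a$ contribute at most $\EE(\xi_v-a)_++2\kappa_v$, because $F\log(1/F)\le1-F$. Radii between $e^{a-\kappa_v}$ and $e^a$ contribute at most $\kappa_v$.

Next let $r=e^{a-\kappa_v-y}$ with $y>0$, and let $V$ be a ball of radius $r$ containing $z$. Then $x\in V$ implies $\xi_v\le a-y$. The event $\mathcal{E}=\{\xi_v+\beta_v\le a+a'-y/2\}$ is determined by $\cF$ and has probability at most $p(y/4)$. Outside $\mathcal{E}$, the condition $x\in V$ also forces $\beta_v>a'+y/2$. By independence, $\EE[F_V\one_{\mathcal{E}^c}]\le p(y/4)^2$. Since $F\log(1/F)\le\sqrt F$, we get $\EE[F_V\log(1/F_V)]\le2p(y/4)$.

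Integrating over $y$ and using \eqref{eq:Bheight}, we find that the right side of \eqref{eq:zoom} contributes $O(D+1)$ in total.

Fix a small $\delta>0$, with $C$ so large that $\delta n\ge2$. For $x\in U$, let $\rho_v(x)$ be the least radius of a closed ball about $x$ containing more than $\delta n$ points of $U$. Put
\[
e(x,x')=\sum_vw_v\log^+\frac{\rho_v(x)}{|x-x'|_v}\quad(x\ne x'),\qquad e(x,x)=0.
\]
A ball that contains $z$ and has radius less than $e^{-\kappa_v}\rho_v(z)$ has $m_V\le\delta$. Also $\PP(|x-z|_v<\rho_v(z))\le\delta$. So the second term of \eqref{eq:zoom} contributes at least $\frac s3\log(1/\delta)(\EE\,e(z,x)-\delta)$. We conclude that
\begin{equation}\label{eq:small}
\EE\,e(z,x)\ll\frac{D+1}{\log(1/\delta)}.
\end{equation}

\smallskip\noindent\emph{Step 3: choosing a pin.}
Call a triple \emph{rich} if $f\ge k/2$. Since $f\le\log n$ and $k>s\log n$, a triple is rich with probability at least $s/2$. Put $\gamma=s/4$, and let $U_0$ be the set of $z$ for which at least a proportion $\gamma$ of the pairs $(x,b)$ are rich. Then $|U_0|\ge\gamma n$. From now on, fix $z\in U_0$ with $D_z$ as large as possible.

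For distinct $y,y'\in U_0$, applying (Z) to $(x-y)/(y'-y)$ gives
\[
d_y(x,y')+d_{y'}(x,y)\gg1
\]
for all but four $x\in U$. Summing over $x,y,y'$ shows that $D_z\gg1$.

For $y\ne z$, put $a_x=(x-z)/(y-z)$. Then $(x-y)/(x'-y)=(a_x-1)/(a_{x'}-1)$, so $d_y(x,x')\le h(a_x)+h(a_{x'})+2\log2$. Averaging gives $D\le2D_z+2\log2$. Hence
\begin{equation}\label{eq:Dz}
D+1\ll D_z.
\end{equation}
Write $d=d_z$ and $U^*=U\setminus\{z\}$, and let $\lambda$ be the uniform measure on $U^*$.

\smallskip\noindent\emph{Step 4: a positive semidefinite kernel.}
Fix a small $\eta>0$. We construct a positive semidefinite kernel $g$ on $U^*$ such that
\begin{gather}
d(x,x')-4\eta-e(x,x')-e(x',x)\le g(x,x')\le d(x,x')+2\eta\qquad(x\ne x'),\label{eq:offdiag}\\
\sum_x\lambda(x)g(x,x)\ll\log(1/\eta)+D_z/\delta.\label{eq:diag}
\end{gather}
This is a regularization of the logarithmic energy in the spirit of \cite{FRL}. For $x\neq x'$, the product formula gives $d=\sum_vw_vG_v$, where
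\[
G_v(x,x')=\log\frac{\max(|x-z|_v,|x'-z|_v)}{|x-x'|_v}\ge-\kappa_v.
\]
We take $g=\sum_vw_vg_v$, with $g_v$ defined as follows.

At a finite place, let $g_v(x,x')$ be the $dr/r$-measure of the radii $r$ for which $x$ and $x'$ lie in a common ball of radius $r$ that avoids $z$ and contains more than $\delta n$ points of $U$. This kernel is positive semidefinite. By the ultrametric inequality,
\[
g_v(x,x')=\log^+\frac{|x-z|_v}{\max(|x-x'|_v,\rho_v(x))},\qquad G_v(x,x')=\log^+\frac{|x-z|_v}{|x-x'|_v}.
\]
So $0\le G_v-g_v\le\log^+(\rho_v(x)/|x-x'|_v)$ off the diagonal.

At an archimedean place, let $\zeta$ be either $(x-z)/(x'-z)$ or its reciprocal, chosen with $|\zeta|\le1$. Then $G_v=-\log|1-\zeta|$. Put
\[
t(x)=1-\eta\min\Bigl(1,\frac{\rho_v(x)}{|x-z|}\Bigr),\qquad T=t(x)t(x'),
\]
and
\[
g_v=-\log|1-T\zeta|=\sum_{j\ge1}\frac{T^j\operatorname{Re}\zeta^j}j.
\]
If $x-z=e^{y+i\phi}$ and $x'-z=e^{y'+i\phi'}$, then $\operatorname{Re}\zeta^j=e^{-j|y-y'|}\cos j(\phi-\phi')$. Hence $g_v$ is positive semidefinite.

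The inequality $|1-T\zeta|^2\ge T|1-\zeta|^2$ gives $g_v\le G_v+2\eta$. In the other direction,
\[
|1-T\zeta|\le|1-\zeta|+(1-t(x))+(1-t(x')),\qquad\frac{1-t(x)}{|1-\zeta|}\le\eta\Bigl(1+\frac{\rho_v(x)}{|x-x'|}\Bigr),
\]
and the second bound holds also with $x$ and $x'$ exchanged. Therefore
\[
G_v-g_v\le4\eta+\log^+\frac{\rho_v(x)}{|x-x'|}+\log^+\frac{\rho_v(x')}{|x-x'|}.
\]
Summing over all places proves \eqref{eq:offdiag}.

At every place, $g_v(x,x)\le\log^+(|x-z|_v/\rho_v(x))+\one_{v\mid\infty}\log(1/\eta)$. If the first term is positive, it is at most $G_v(x,x')$ for at least $\delta n/2$ points $x'\in U^*\setminus\{x\}$. So it is always at most $\frac2{\delta n}\sum_{x'\ne x}(G_v(x,x')+\kappa_v)$. This and \eqref{eq:Dz} prove \eqref{eq:diag}.

\smallskip\noindent\emph{Step 5: the contradiction.}
Let $\mathcal{R}$ be the set of rich pairs $(x,b)$ for our pin $z$, and put $Q=\gamma e^{k/2}/4$. A \emph{row} is a set of pairs with a fixed value of $b$. Repeatedly delete any row or fibre in which fewer than $Q$ pairs of $\mathcal{R}$ remain. At most $Q(|\mathcal{R}|e^{-k/2}+|B|)\le|\mathcal{R}|/2$ pairs are deleted.

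Now let $(x,b)$ be uniform on the remaining pairs. Its law is at most $2/\gamma$ times the uniform law on $U^*\times B$. In particular, the law $\mu$ of $x$ satisfies $\mu\ll\lambda$ pointwise. Extend $d$ and $g$ bilinearly to measures, and put
\[
E_0=\eta+\frac{D_z}{\log(1/\delta)}+\frac{\log(1/\eta)+D_z/\delta}Q.
\]
By \eqref{eq:small}--\eqref{eq:diag} and $Q\le n$, the forms $d$ and $g$ differ by $O(E_0)$ on any two of $\mu$ and $\lambda$, equal or not. Expanding $g(\mu-\lambda/2,\mu-\lambda/2)\ge0$ and using the triangle inequality $D_z\le2d(\mu,\lambda)$, we obtain
\begin{equation}\label{eq:dmu}
D_z/4-O(E_0)\le d(\mu,\mu)\ll D_z.
\end{equation}

Let $\nu$ be the conditional law of $x$ given its row, or given its fibre. In either case $\nu$ is uniform on at least $Q$ points, and $\EE\nu=\mu$. Hence, by positivity,
\[
\EE\,d(\nu,\nu)\ge\EE\,g(\nu,\nu)-O(E_0)\ge g(\mu,\mu)-O(E_0)\ge d(\mu,\mu)-O(E_0).
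\]
The row determines $\beta_v$, and the fibre determines $\xi_v+\beta_v$. So, under our new law,
\[
\sum_vw_v\bigl(2\Gamma(\xi_v)-\Gamma(\xi_v\mid\beta_v)-\Gamma(\xi_v\mid\xi_v+\beta_v)\bigr)\ll E_0.
\]
Also $\sum_vw_v\Gamma(\xi_v)=2d(\mu,\mu)$, and $\sum_vw_v\Gamma(\beta_v)\ll D_z$ by \eqref{eq:Bheight} and \eqref{eq:Dz}. Lemma \ref{lem:contract} and H\"older's inequality give $d(\mu,\mu)\ll E_0^{1/4}D_z^{3/4}$. With \eqref{eq:dmu}, this yields $E_0\gg D_z$.

However, $D_z\gg1$ and $Q\ge\gamma e^{C/2}/4$. Choosing $\eta$ and $\delta$ small, and then $C$ large, makes $E_0/D_z$ as small as we wish. This contradiction proves Lemma \ref{lem:pinned}.\qed

\section{Energy Lemmas}\label{sec:energy}

Throughout this section $\epsilon\in(0,1)$ is fixed, $A\subset K^\times$ satisfies $A\cap(-A)=\emptyset$, and $n=|A|$ is sufficiently large in terms of $\epsilon$. We first divide most of $A$ into colour classes that are all absorbed by one distribution $B$, in such a way that a typical triple product nearly determines the colours of its factors.

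\begin{lemma}\label{lem:colour}
There are a subset $A'\subset A$ with $|A'|\ge n/2$, a colouring $\chi$ of $A'$, and a random $B\in K^\times$ taking at most $n^{O_\epsilon(1)}$ values, with the following properties.

(1) If $Y$ is independent of $B$ and takes values in one colour class, then
\[
\HH(YB)\le\HH(B)+\epsilon\log n.
\]

(2) If $X,Y,Z$ are independent and uniform on $A'$, then
\[
\HH(\chi(X),\chi(Y),\chi(Z)\mid XYZ)\le\epsilon\log n.
\]
\end{lemma}

\begin{proof}
Put $\theta=\epsilon/216$ and $\tau=\theta\log n$. In this proof $X,Y,Z$ are independent and uniform on $A$. For $B$ independent of $X$, put $\iota(B)=\HH(XB)-\HH(B)$. Let $\iota_k$ be the infimum of $\iota(B)$ over all $B\in K^\times$ taking at most $n^k$ values.

The numbers $\iota_k$ are non-increasing and lie in $[0,\log n]$. By pigeonholing, there is $k=O_\epsilon(1)$ such that
\[
\iota_k\le\iota+\tau,\qquad\text{where }\ \iota=\iota_{(k+1)(m+2)}\ \text{ and }\ m=\lceil k/\theta\rceil.
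\]
Choose $B_0$ with at most $n^k$ values and $\iota(B_0)\le\iota+2\tau$. By (LE) there is a random colouring $\chi$ such that $(X,\chi(X))$ has the law of $(X,XB_0)$ and $\HH(\chi(X)\mid\chi)\le\iota+3\tau$.

Take independent copies $(X_j,\chi_j)$ for $1\le j\le m$. Put $\mathcal{J}_j=(\chi_j,\chi_j(X_j))$ and $P_j=X_1\cdots X_j$, with $P_0=1$. Then $\prod_j\chi_j(X_j)=P_mB'$, where $B'$ is independent of the $X_j$ and takes at most $n^{km}$ values. The definition of $\iota$ gives
\[
\II(P_m;P_mB')=\sum_{j=0}^{m-1}\iota(P_jB')\ge m\iota.
\]
By \eqref{eq:KV}, $\HH(P_m)\le\HH(P_mB_0)\le k\log n+m(\iota+2\tau)$. Hence
\[
\HH(P_m\mid\mathcal{J}_1,\dots,\mathcal{J}_m)\le\HH(P_m\mid P_mB')\le3m\tau.
\]
So for some $j$,
\[
\HH(P_j\mid\mathcal{J}_1,\dots,\mathcal{J}_j)-\HH(P_{j-1}\mid\mathcal{J}_1,\dots,\mathcal{J}_{j-1})\le3\tau.
\]

Fix values of $\mathcal{J}_1,\dots,\mathcal{J}_{j-1}$ and $\chi_j$. Let $B$ have the resulting conditional law of $P_{j-1}$, and now write $\chi$ for the fixed value of $\chi_j$. Put $J=\HH(XB\mid\chi(X))-\HH(B)$. By averaging, we can choose the values so that
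\[
\HH(\chi(X))+2J\le\iota+9\tau.
\]
Since $B$ takes at most $n^m$ values, $\iota\le\iota(B)\le\HH(\chi(X))+J$. Therefore $J\le9\tau$ and $\HH(\chi(X))+J-\iota\le9\tau$.

Write $\mathbf{c}=(\chi(X),\chi(Y),\chi(Z))$. We have $\HH(XYZB)\ge\HH(B)+3\iota$, while \eqref{eq:KV} gives $\HH(XYZB\mid\mathbf{c})\le\HH(B)+3J$. Hence $\II(XYZ;\mathbf{c})\ge3(\iota-J)$, and so $\HH(\mathbf{c}\mid XYZ)\le27\tau$.

Finally, $J$ is the mean over $x\in A$ of the Kullback--Leibler divergence of $xB$ from the law of $XB$ given $\chi(X)=\chi(x)$. Let $A'$ consist of those $x$ for which this divergence is at most $18\tau$. Then $|A'|\ge n/2$. Property (1) holds because $\II(Y;YB)$ is at most the mean divergence of $yB$ from any fixed law. Conditioning on $X,Y,Z\in A'$, an event of probability at least $\frac18$, increases $\HH(\mathbf{c}\mid XYZ)$ by a factor of at most $8$. This gives (2).
\end{proof}

We fix $A'$, $\chi$ and $B$ for the rest of the section. The next lemma applies to any pair $(X,Z)$ that is dominated by a conditionally independent pair.

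\begin{lemma}\label{lem:pair}
Let $\gamma>0$, and let $n$ be large in terms of $\epsilon$ and $\gamma$. Let $X,Z$ be random elements of $A'$, and let $W$ be finitely valued. Suppose that
\[
\PP(W=w,X=x,Z=z)\le\gamma^{-1}\pi(w)p_w(x)p_w(z),
\]
where $\pi$ is a probability distribution, $\sum_xp_w(x)\le1$, and $0\le p_w\le1/M_w$ for some $M_w\in(0,n^2]$. Then
\[
\EE\log M_W+\HH(Z\mid X/Z,\chi(Z))\le\log|A+A|+2\epsilon\log n.
\]
\end{lemma}

\begin{proof}
At a cost of $\log2$, we may take each $M_w$ to be a positive integer. By adding points of $K$, extend $p_w$ to a probability distribution that is still bounded by $1/M_w$. Such a distribution is a mixture of uniform distributions on sets of size $M_w$.

We can therefore adjoin random sets $U_1,U_2$ of size $M_W$ to $(W,X,Z)$ so that the joint law is at most $\gamma^{-1}$ times a model law. In the model, $X$ and $Z$ are independent and uniform on $U_1$ and $U_2$, given $\mathcal{U}=(W,U_1,U_2)$. In particular,
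\[
\HH(X\mid\mathcal{U},Z)\ge\EE\log M_W-\log(1/\gamma).
\]

Take $B$ independent of all these variables, and put $S=X+Z$, which is nonzero. Let $j$ be the dyadic range in which the probability of the observed value of $B$ lies. Then $\HH(j)=O_\epsilon(\log\log n)$. Given $j$, the variable $B$ is within a factor $2$ of uniform on a set $B_j$.

Given $\mathcal{U},Z,j$ and $SB$, the pair $(X,B)$ lies in a fibre for the sets $U_1\cup(-U_2)$ and $B_j$, with pin $-Z$. In the model, each triple $(-Z,X,B)$ has conditional probability at most $8$ times its uniform probability. Lemma \ref{lem:pinned}, with $s$ small in terms of $\epsilon$ and $\gamma$, now gives
\[
\HH(X\mid\mathcal{U},Z,j,SB)\le\frac8\gamma\max k\bigl(U_1\cup(-U_2),B_j\bigr)\le\frac\epsilon2\log n.
\]
It follows that
\begin{equation}\label{eq:SB}
\HH(SB)\ge\HH(SB\mid\mathcal{U},Z,j)\ge\EE\log M_W+\HH(B)-\tfrac34\epsilon\log n.
\end{equation}

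Write $\mathcal{G}=(X/Z,\chi(Z))$. Since $S=(1+X/Z)Z$, Lemma \ref{lem:colour}(1) gives
\begin{align*}
\HH(S\mid SB)&\ge\HH(Z\mid ZB,\mathcal{G})=\HH(Z\mid\mathcal{G})+\HH(B)-\HH(ZB\mid\mathcal{G})\\
&\ge\HH(Z\mid\mathcal{G})-\epsilon\log n.
\end{align*}
Add this to \eqref{eq:SB}, and use $\HH(SB)+\HH(S\mid SB)=\HH(S)+\HH(B)$ and $\HH(S)\le\log|A+A|$.
\end{proof}

We now combine Lemma \ref{lem:pair} with Lemma \ref{lem:relation}.

\begin{prop}\label{prop:T3}
There is an absolute constant $c_0>0$ such that every colour class $U$ satisfies
\[
T_3(U)\le n^{5\epsilon}\,|U|^5\Bigl(\frac{|A+A|}{|U|^2}\Bigr)^{1+c_0}.
\]
\end{prop}

\begin{proof}
Put $N=|U|$ and $T=T_3(U)$. Let $r(\delta)$ be the number of pairs in $U^2$ with ratio $\delta$, so that $r(\delta)=r(1/\delta)$. The \emph{level} of $\delta\in U/U$ is $\lfloor\log r(\delta)/(\epsilon\log n)\rfloor$. There are at most $L=\lfloor1/\epsilon\rfloor+1$ levels.

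Choose a solution of $x_1x_2x_3=y_1y_2y_3$ in $U$ uniformly at random. Let $p(i_1,i_2,i_3)$ be the probability that $x_l/y_l$ has level $i_l$ for each $l$. This is a symmetric function. Whenever $\{l,a,b\}=\{1,2,3\}$, the equation can be written as
\begin{equation}\label{eq:reflect}
x_lx_a/y_a=y_ly_b/x_b.
\end{equation}

We first find a likely pattern in which the largest level occurs twice. Put $q(i,j)=\sum_kp(i,j,k)$. Summing over the common value of the two sides of \eqref{eq:reflect} and applying Cauchy--Schwarz gives $q(i,j)^2\le q(i,i)q(j,j)$. In particular, $\max_iq(i,i)\ge L^{-2}$.

Choose $j$ to maximize $(2L^2)^jq(j,j)$, and then choose $i$ with $p(i,j,j)\ge q(j,j)/L$. Then $q(i,j)\ge q(j,j)/L$, so $q(i,i)\ge q(j,j)/L^2$. The choice of $j$ now forces $i\le j$. Moreover $p(i,j,j)\ge\gamma$, where $\gamma=(2L^2)^{-L}L^{-3}$ depends only on $\epsilon$. From now on, condition on the three levels being $(i,j,j)$.

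Take $l\in\{2,3\}$ and $a\ne l$, and let $W$ be the common value in \eqref{eq:reflect}. Put $F(w)=\sum_{x\in U}r(w/x)$. Before conditioning, the probability that $(W,x_l,y_l)=(w,x,y)$ was
\[
\frac{F(w)^2}T\cdot\frac{r(w/x)}{F(w)}\cdot\frac{r(w/y)}{F(w)}.
\]
After conditioning, both $W/x_l$ and $W/y_l$ have level at most $j$. So Lemma \ref{lem:pair} applies to $(x_l,y_l)$, with $\pi(w)=F(w)^2/T$, with $M_w=F(w)n^{-(j+1)\epsilon}$, and with $p_w(x)=r(w/x)/F(w)$ restricted to these levels.

Given the three ratios, the pair $(x_l,y_l)$ is uniform on $r(x_l/y_l)\ge n^{j\epsilon}$ possibilities. Thus $\HH(y_l\mid x_l/y_l)\ge j\epsilon\log n$, and Lemma \ref{lem:pair} gives
\[
\EE\log F(W)\le\log|A+A|+3\epsilon\log n.
\]
Each value of the triple $(x_l,x_a,y_a)$ has probability at most $F(W)/(\gamma T)$. Hence
\[
\HH(x_l,x_a,y_a)\ge3\log N-\Delta,\qquad\Delta=\log\frac{N^3|A+A|}T+4\epsilon\log n.
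\]
Exchanging all the $x$'s with the $y$'s gives the same bound for $(y_l,x_a,y_a)$.

Every two of the six variables occur together in one of these triples. So every two have joint entropy at least $2\log N-\Delta$, and Lemma \ref{lem:relation} yields
\[
\log\frac{N^2}{|A+A|}\le C(\Delta+1).
\]
Rearranging proves the proposition with $c_0=1/C$.
\end{proof}

\section{Proof of Theorems \ref{thm-max} and \ref{thm-mixed}}\label{sec:final}

Let $A\subset\mathbb{C}$ be finite and large, and remove $0$ from it. Consider the $\mathbb{Q}$-algebra generated by $A$, the inverses of its elements, and the inverses of its nonzero differences. By the Nullstellensatz, this algebra has a homomorphism to a number field $K$. The homomorphism is injective and nonzero on $A$, and it does not increase $|A+A|$ or $|AAA|$. Keeping one element from each pair $\{a,-a\}$, we may assume that $A\subset K^\times$ and $A\cap(-A)=\emptyset$.

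Fix $\epsilon\in(0,1)$, put $n=|A|$, and take $A'$ and $\chi$ from Lemma \ref{lem:colour}. Let $X,Y,Z$ be independent and uniform on $A'$. Define
\[
\sigma=\log\frac{n^2}{|A+A|},\qquad m=\log\frac{|AAA|}n,\qquad\phi=\HH(\chi(X)),\qquad\eta=\HH(X\mid\chi(X)),
\]
and $q=\HH(XYZ\mid\chi(X),\chi(Y),\chi(Z))$. Then $\phi+\eta=\log n+O(1)$. In this section $\preceq$ denotes an inequality up to an additive error $O(\epsilon\log n)$. Lemma \ref{lem:colour}(2) gives
\begin{equation}\label{eq:qupper}
q\preceq\log|AAA|-3\phi\preceq m+\eta-2\phi.
\end{equation}
We prove two lower bounds for $q$. The first is useful when there are few colours, and the second when there are many.

Let $U_1,U_2,U_3$ be colour classes. By H\"older's inequality on the dual of the multiplicative group that they generate, the equation $x_1x_2x_3=y_1y_2y_3$ has at most $\prod_lT_3(U_l)^{1/3}$ solutions with $x_l,y_l\in U_l$. Entropy is at least minus the logarithm of the collision probability. Averaging over the three colours and applying Proposition \ref{prop:T3}, we obtain
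\[
\eta+(1+c_0)(2\eta-\log|A+A|)\preceq q.
\]
With \eqref{eq:qupper}, this becomes
\begin{equation}\label{eq:first}
(1+c_0)\sigma-2c_0\phi\preceq m.
\end{equation}

Next apply Lemma \ref{lem:pair} to the independent pair $(X,Z)$, with $W$ constant and $M_W=|A'|$. It gives
\[
\log n+2\eta-\HH(X/Z\mid\chi(X),\chi(Z))\preceq\log|A+A|.
\]
By \eqref{eq:Ruzsa}, applied with the colours fixed,
\[
\HH(X/Z\mid\chi(X),\chi(Z))\le2\HH(XY\mid\chi(X),\chi(Y))-\eta\le2q-\eta.
\]
With \eqref{eq:qupper}, this becomes
\begin{equation}\label{eq:second}
\sigma+3\phi\preceq2m.
\end{equation}

Adding $3$ times \eqref{eq:first} to $2c_0$ times \eqref{eq:second} eliminates $\phi$ and leaves
\[
(3+5c_0)\sigma\preceq(3+4c_0)m.
\]
Thus $(1+\kappa)\sigma\preceq m$ with $\kappa=c_0/(3+4c_0)$. In other words,
\[
|A+A|^{1+\kappa}|AAA|\ge n^{3+2\kappa-O(\epsilon)}.
\]
Since $\epsilon$ is arbitrary, Theorem \ref{thm-mixed} follows. Finally,
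\[
\frac{3+2\kappa}{2+\kappa}=\frac32+\frac\kappa{4+2\kappa},
\]
so Theorem \ref{thm-max} holds for every $c<\kappa/(4+2\kappa)$.\qed

\end{document}
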